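\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ZD}{Z^{\mathrm{DW}}}

\title{General solution of the functional relations\\ for the elliptic SOS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of Galleas's functional equation for the elliptic SOS model with domain wall boundaries, for every anisotropy and all inhomogeneities. If the inhomogeneities of the $L\times L$ lattice contain $m$ complete strings, the theta-function solutions form a space of dimension $\binom{L+m-1}{m}$. For $m=0$ the equation determines the partition function without any analytic assumption, already on $2L+1$ values of the spectral parameter. For $m>0$ the general solution contains an arbitrary function of $m$ variables. We also show that equations of this kind, with arbitrary coefficients and of any order in the dynamical parameter, are solvable exactly when an associated Baxter equation has a theta-function solution.

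\medskip\noindent
Keywords: elliptic SOS model, functional relations, domain wall boundaries, roots of unity
\end{abstract}

\tableofcontents

\section{Introduction}

Domain wall boundaries were introduced for the six-vertex model by Korepin \cite{Kor}, and Izergin evaluated the resulting partition function as a determinant \cite{Ize}. In Baxter's elliptic solid-on-solid (SOS) model \cite{Bax73} the weights also depend on a dynamical parameter. Its partition function on an $L\times L$ lattice was written as a sum over permutations in \cite{PRS,Ros}, and as a sum of $2^L$ determinants in \cite{Ros}. These works use recursions in $L$. Galleas \cite{Gal} derived instead a linear functional equation at fixed $L$. He solved it among theta-functions of order $L$ by locating special zeroes, and obtained a multiple contour integral.

Galleas later used equations of this type to obtain determinant representations \cite{Gal16}. Lamers made the method rigorous for the six-vertex model and extended it to the elliptic model with a reflecting end, see the review \cite{Lam}. The uniqueness arguments of \cite{Gal,Lam} concern analytic solutions. Moreover, the reduction in \cite{Gal} divides by factors which vanish when two inhomogeneities differ by the anisotropy $\gamma$. This leaves open what the full set of solutions is, both at special parameters and outside the class of theta-functions.

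Here we answer that question. The answer depends on the number $m$ of complete strings among the inhomogeneities, in the sense familiar from the Bethe ansatz at roots of unity \cite{FM,Bax02}. If $m=0$, uniqueness holds among arbitrary symmetric functions on any set of $2L+1$ points, and this number cannot be lowered in general. If $m>0$, uniqueness fails even among theta-functions. We then compute the dimension of the solution space and give a formula for the general solution. These statements form Theorem~1. They rest on Theorem~2, which treats equations with arbitrary coefficients and any number of shifts of the dynamical parameter.

Several ingredients come from earlier work. Belliard and Slavnov \cite{BS} showed that linear systems of this kind produce determinants after multiplication by a Cauchy matrix with free parameters. Slavnov, Zabrodin and Zotov \cite{SZZ} applied this to on-shell scalar products of the eight-vertex model at rational anisotropy, using a discrete Fourier transform over the heights as we do in Section~\ref{sec:roots}. Our determinants are elliptic versions of those in \cite{MPT}, and formula \eqref{ros} for the partition function itself is Rosengren's \cite{Ros}. The step that leads to a classification is to study a solution as a function of the free parameter in Rosengren's formula and to read it off from its poles. This is an elementary instance of the Fourier--Mukai transform \cite{Muk}.

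In Section~\ref{sec:dw} we recall the equation and state the classification. The general family of equations is introduced in Section~\ref{sec:fun}. Section~\ref{sec:iso} solves it when the Baxter equation has isolated solutions, and Section~\ref{sec:roots} treats the remaining case. Concluding remarks are in Section~\ref{sec:con}, and technical facts are collected in the appendices.

\section{The SOS model with domain wall boundaries}
\label{sec:dw}

\paragraph{Definitions.} Fix $\tau$ with $\mathrm{Im}\,\tau>0$ and put $\Lambda=\Z+\tau\Z$, $E=\C/\Lambda$ and $e(x)=\exp(2\pi i x)$. Let $f(x)=\vartheta_1(\pi x|\tau)$. Up to a constant factor this is the function of \cite{Gal}, our variables being $i/\pi$ times those used there. The space $\Theta_n(u)$ of theta-functions of order $n$ and norm $u$ consists of the entire functions with
\begin{equation}
P(x+1)=(-1)^nP(x),\qquad P(x+\tau)=(-1)^n e(u-nx-n\tau/2)\,P(x).
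\end{equation}
For a tuple $x$ we write $|x|$ for the sum of its entries, $\hat x_i$ for the tuple with $x_i$ omitted, and $\Delta(x)=\prod_{i<j}f(x_i-x_j)$. Throughout, $\gamma\notin\Lambda$, $q=e(\gamma)$ and $(Sh)(x)=h(x+\gamma)$.

\paragraph{The partition function.} For arbitrary inhomogeneities $\mu_1,\dots,\mu_L\in\C$ put
\begin{equation}
d(x)=\prod_{j=1}^L f(x-\mu_j),\qquad a(x)=d(x+\gamma).
\end{equation}
According to \cite{Gal}, the partition function is
\begin{align}
\ZD_\theta(\lambda)=f(\gamma)^L\sum_{\sigma\in\mathcal S_L}\prod_{n=1}^L\Bigg[&\frac{f(\theta+n\gamma-\lambda_{\sigma(n)}+\mu_n)}{f(\theta+n\gamma)}\prod_{j<n}f(\lambda_{\sigma(n)}-\mu_j)\nonumber\\
&\times\prod_{j>n}f(\lambda_{\sigma(n)}-\mu_j+\gamma)\frac{f(\lambda_{\sigma(j)}-\lambda_{\sigma(n)}+\gamma)}{f(\lambda_{\sigma(j)}-\lambda_{\sigma(n)})}\Bigg],\label{sum}
\end{align}
and it satisfies the following equation in $\lambda_0,\dots,\lambda_L$:
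\begin{equation}\label{FZ}
\mathsf M_0\,Z_{\theta-\gamma}(\hat\lambda_0)+\sum_{i=0}^L\mathsf N_i\,Z_\theta(\hat\lambda_i)=0 .
\end{equation}
The coefficients are, with $1\le i\le L$,
\begin{align}
\mathsf M_0&=\frac{f(\theta)\,d(\lambda_0)}{f(\theta+L\gamma)},\qquad
\mathsf N_0=-\frac{f(\theta+\gamma)\,a(\lambda_0)}{f(\theta+(L+1)\gamma)}\prod_{j\ne0}\frac{f(\lambda_j-\lambda_0+\gamma)}{f(\lambda_j-\lambda_0)},\nonumber\\
\mathsf N_i&=\frac{f(\theta+\gamma+\lambda_0-\lambda_i)\,f(\gamma)\,a(\lambda_i)}{f(\theta+(L+1)\gamma)\,f(\lambda_i-\lambda_0)}\prod_{j\ne0,i}\frac{f(\lambda_j-\lambda_i+\gamma)}{f(\lambda_j-\lambda_i)} .
\end{align}
The function \eqref{sum} is entire in $\lambda$ and $\mu$, and it lies in $\Theta_L(|\mu|+\theta+\gamma)$ in each $\lambda_i$. At $\lambda=\mu$ only the identity permutation contributes, so
\begin{equation}\label{norm}
\ZD_\theta(\mu)=\prod_{i=1}^L a(\mu_i).
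\end{equation}

\paragraph{Solutions.} Equation \eqref{FZ} only couples the values $\theta_j=\theta_0+j\gamma$, $j\in\Z$. We fix such a progression avoiding $\Lambda$, so that the coefficients are finite. All dimensions refer to one progression. If $\theta_0$ is allowed to vary, constants become $\gamma$-periodic functions of $\theta$.

The letter $X$ always denotes a finite or infinite set of complex numbers that are pairwise incongruent modulo $\Lambda$. A \emph{solution on $X$} is a sequence of symmetric functions $Z_{\theta_j}$ of $L$ distinct points of $X$ which satisfies \eqref{FZ} for all distinct $\lambda_0,\dots,\lambda_L\in X$. No regularity is assumed. A \emph{theta solution} is an entire solution on $\C^L$ which lies in $\Theta_L(|\mu|+\theta_j+\gamma)$ in each variable. Appendix~\ref{app:sym} shows that symmetry is automatic for continuous solutions, and gives conditions under which it is automatic for all solutions.

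\paragraph{Complete strings.} Suppose that $\gamma$ has finite order $N$ in $E$. A complete string is a set $\{\nu,\nu+\gamma,\dots,\nu+(N-1)\gamma\}\subset E$. Let $m$ be the largest number of complete strings that can be removed from the multiset $\{\mu_1,\dots,\mu_L\}$ modulo $\Lambda$. Together these strings form the largest $\gamma$-invariant divisor contained in the divisor of $d$. If $\gamma$ has infinite order we set $m=0$.

\paragraph{Theorem 1.} {\itshape Let $\gamma\notin\Lambda$ and $\mu\in\C^L$ be arbitrary, and let $X$ have at least $2L+1$ points.
\begin{enumerate}
\item[(i)] The space of theta solutions of \eqref{FZ} has dimension $\binom{L+m-1}{m}$.
\item[(ii)] If $m=0$, the space of solutions on $X$ is one-dimensional and spanned by $\ZD$. For every $L$ there are parameters with $m=0$ and a set of $2L$ points for which this fails.
\item[(iii)] If $m\ge1$, then $\ZD$ vanishes identically. If $X$ has $K<\infty$ points, the space of solutions on $X$ has dimension
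\begin{equation}\label{dimX}
\binom{K-L+m}{m}+(N-1)\binom{K-L+m-1}{m-1}.
\end{equation}
For finite or infinite $X$, formula \eqref{general} gives a solution for every function $G$ of $m$ variables. It gives all solutions if $L>N$ or $N\theta_0\notin\Lambda$.
\end{enumerate}}

\paragraph{Example.} For $L=2$ and $\mu_2=\mu_1+\gamma$ the sum \eqref{sum} factorises as
\[
\frac{f(\gamma)f(2\gamma)}{f(\theta+\gamma)f(\theta+2\gamma)}\prod_{i=1}^2f(\lambda_i-\mu_1)f(\theta+2\gamma+\mu_1-\lambda_i).
\]
Divide by $f(2\gamma)$ and let $\gamma\to\frac12$. In the limit the string is complete and can be started at either of its points. We obtain two independent theta solutions, in agreement with (i):
\[
Z^{(k)}_\theta=\frac{1}{f(\theta)f(\theta+\frac12)}\prod_{i=1}^2f(\lambda_i-\mu_k)f(\theta+\mu_k-\lambda_i),\qquad k=1,2.
\]

\section{Functional relations}
\label{sec:fun}

\paragraph{The framework.} Let $n,r\ge1$ and let $a_0,\dots,a_r$ be arbitrary functions on $X$. We assume only that each of $a_0$ and $a_r$ is non-zero at $n+1$ or more points. For an entire function $P$, define a function on $X$ by
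\begin{equation}
(\cD_zP)(x)=\sum_{k=0}^r z^k a_k(x)P(x+k\gamma).
\end{equation}
Fix a progression $t_j=t_0+j\gamma$ avoiding $\Lambda$. We consider sequences of symmetric functions $W_j$ of $n$ distinct points of $X$ such that
\begin{equation}\label{E}
\sum_{i=0}^n\sum_{k=0}^r\frac{a_k(x_i)\,P(x_i+k\gamma)}{\prod_{l\ne i}f(x_i-x_l)}\,W_{j-k}(\hat x_i)=0
\end{equation}
for all $j\in\Z$, all distinct $x_0,\dots,x_n\in X$ and all $P\in\Theta_{n+1}(x_0+\dots+x_n+t_j)$.

Equation \eqref{FZ} is the case
\begin{equation}\label{dict}
n=L,\quad r=1,\quad a_0=a,\quad a_1=-d,\quad t_j=\theta_j+(L+1)\gamma,\quad W_j=\frac{Z_{\theta_j}}{f(t_j)} .
\end{equation}
To see this, take $P_i(y)=f(y-x_i-\theta_j-\gamma)\prod_{l\ne i}f(y-x_l-\gamma)$ for $0\le i\le L$. These functions have the required norm. They form a basis, since the matrix $P_i(x_l+\gamma)$ is diagonal and invertible. For $P=P_0$, equation \eqref{E} agrees with \eqref{FZ} term by term, and the other $P_i$ give \eqref{FZ} with the variables permuted. This argument applies to arbitrary functions $a$ and $d$.

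\paragraph{The Baxter equation.} A \emph{Baxter function} of norm $u$ is a non-zero $Q\in\Theta_n(u)$ such that
\begin{equation}\label{baxter}
\cD_zQ=0\quad\text{on } X\quad\text{for some } z\in\C^* .
\end{equation}
For $x\in X^n$ let
\begin{equation}\label{D}
D_x(u,z)=\cD_z^{(1)}\cdots\cD_z^{(n)}\big[\Delta(x)f(|x|-u)\big],
\end{equation}
where $\cD_z^{(i)}$ acts on $x_i$. By \eqref{frob}, the $D_x(u,z)$ are, up to a common non-zero factor, the maximal minors $\det(\cD_zP_k(x_i))$ of the map $\cD_z:\Theta_n(u)\to\C^X$. So they all vanish exactly when this map has a kernel. The coefficient of $z^k$ in $D_x$ is a constant multiple of $f(|x|+k\gamma-u)$. Hence
\begin{equation}\label{Dlaw}
D_x(u+1,z)=-D_x(u,z),\qquad D_x(u+\tau,z)=-e(|x|-u-\tau/2)\,D_x(u,qz).
\end{equation}
Let $\mathcal O_v$ be the ring of germs of holomorphic functions of $u$ at $v$. Multiplicities are measured by the algebras
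\begin{equation}\label{A}
\cA_v=\mathcal O_v[z,z^{-1}]\big/\big(D_x : x\in X^n\big).
\end{equation}
In sums over $v\in E$ we use representatives in a fixed period parallelogram. Finally, let $T$ be the shift $(Tc)_j=c_{j-1}$ of sequences, and put
\[
\Phi_t(w)=\frac{f(t+w)}{f(t)f(w)} .
\]

\paragraph{Theorem 2.} {\itshape Equation \eqref{E} has a non-zero solution if and only if a Baxter function exists. More precisely, one of the following holds.
\begin{enumerate}
\item[(a)] The norms of Baxter functions form a finite, possibly empty, subset of $E$. Then the solution space has the finite dimension $\sum_{v\in E}\dim\cA_v$. Its elements correspond bijectively to families of linear functionals $\varphi_v\in\cA_v^*$, through
\begin{gather}
\Delta(x)f(|x|+t_j-u)\,W_j(x)=\big(D_x(u,T)\,c(u)\big)_j ,\label{solW}\\
c_j(u)=\sum_{v\in E}\varphi_v\big(z^{-j}\Phi_{t_j}(w-u)\big).\label{solc}
\end{gather}
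Here $u$ is a free generic parameter and $\varphi_v$ acts on the variables $(w,z)$.
\item[(b)] Every $u\in\C$ is the norm of a Baxter function. Then $\gamma$ has finite order $N\le nr$ in $E$. The solution space is non-zero, and it is infinite-dimensional if $X$ is infinite.
\end{enumerate}}

For $r=1$ this contains a converse to the result of \cite{Gal}. If $a$ and $d$ in \eqref{FZ} are replaced by arbitrary functions, each non-zero at $L+1$ or more points, a non-zero solution exists precisely when $a(x)Q(x)=z\,d(x)Q(x+\gamma)$ for some $z\neq0$ and some non-zero theta-function $Q$ of order $L$.

\paragraph{Exterior form.} Associate with $W$ the alternating functions
\begin{equation}\label{omega}
\omega_j(x;u)=\Delta(x)\,f(|x|+t_j-u)\,W_j(x),\qquad x\in X^n ,
\end{equation}
taken to be zero when two entries of $x$ coincide. For a function $g$ on $X$ write $(g\wedge\omega)(x_0,\dots,x_n)=\sum_i(-1)^ig(x_i)\,\omega(\hat x_i)$.

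By factorisation, the test functions in \eqref{E} are exactly the products
\[
P(y)\,f(x_0+\dots+x_n+t_j-u-y),\qquad u\in\C,\quad P\in\Theta_n(u).
\]
At $y=x_i+k\gamma$ the second factor equals $f(|\hat x_i|+t_{j-k}-u)$. Multiplying \eqref{E} by $\Delta(x_0,\dots,x_n)$, we find that it is equivalent to
\begin{equation}\label{wedge}
\cD_TP\wedge\omega(u)=0\qquad\text{for all } u\in\C,\ P\in\Theta_n(u).
\end{equation}
The gain is that the space of test functions no longer depends on $x$ or $j$.

\paragraph{Lemma 1.} {\itshape Let $g_1,\dots,g_n$ be functions on $X$ with values in a commutative ring, and let $\omega$ be an alternating function on $X^n$ with values in a module over that ring. If $g_k\wedge\omega=0$ for all $k$, then $\det(g_k(x_i))\,\omega(y)=\det(g_k(y_i))\,\omega(x)$ for all $x,y\in X^n$.}

\medskip\noindent\emph{Proof.} Let $\iota_y$ insert $y$ as the first argument, so that $g\wedge\iota_y\eta+\iota_y(g\wedge\eta)=g(y)\eta$. Since $g_p\wedge\omega=0$, we have
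\[
g_p\wedge\iota_{y_p}\cdots\iota_{y_1}\omega=\sum_{i=1}^p(-1)^{p-i}g_p(y_i)\;\iota_{y_p}\cdots\widehat{\iota_{y_i}}\cdots\iota_{y_1}\omega .
\]
Induction on $p$ and Laplace expansion give $g_1\wedge\dots\wedge g_p\wedge\iota_{y_p}\cdots\iota_{y_1}\omega=\det(g_k(y_i))_{i,k\le p}\,\omega$. Take $p=n$ and evaluate at $x$. \hfill$\square$

\medskip
Apply the lemma to the ring $\C[T,T^{-1}]$ and to $g_k=\cD_TP_k$, where the $P_k$ form a basis of $\Theta_n(u)$. Every solution of \eqref{wedge} then satisfies the exchange relation
\begin{equation}\label{exch}
D_x(u,T)\,\omega(y;u)=D_y(u,T)\,\omega(x;u).
\end{equation}

\section{Isolated Baxter functions}
\label{sec:iso}

We first solve the exchange relation when the minors have no common factor. Let $\mathbb M$ be the field of meromorphic functions of $u\in\C$. We state the result for a general family $D_x$, because it will be used for a second family in Section~\ref{sec:roots}.

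\paragraph{Lemma 2.} {\itshape Let $D_x(u,z)$ be polynomials in $z$ with entire coefficients which satisfy \eqref{Dlaw} and generate the unit ideal of $\mathbb M[z,z^{-1}]$. Define $\cA_v$ by \eqref{A}.
\begin{enumerate}
\item[(1)] $\cA_v\ne0$ exactly when the polynomials $D_x(v,\cdot)$ have a common non-zero root. This happens for finitely many $v\in E$. If some $D_x(v,\cdot)$ is non-zero, $\cA_v$ is finite-dimensional.
\item[(2)] The families $\omega_j(x;u)\in\C f(|x|+t_j-u)$ satisfying \eqref{exch} correspond bijectively to the elements of $\bigoplus_{v\in E}\cA_v^*$, through $\omega(x;u)=D_x(u,T)c(u)$ and \eqref{solc}.
\end{enumerate}}

\noindent\emph{Proof.} Choose a finite relation $\sum_yh_yD_y=1$ with $h_y\in\mathbb M[z,z^{-1}]$. If the $h_y$ have poles of order at most $p$ at $v$, then $(u-v)^p=0$ in $\cA_v$. Thus $\cA_v=0$ away from these poles. Since $u-v$ is nilpotent, $\cA_v$ is zero, or finite-dimensional, exactly when $\cA_v/(u-v)=\C[z,z^{-1}]/(D_x(v,z))$ is. This proves (1).

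Given $\omega$, put $c=\sum_yh_y(u,T)\,\omega(y;u)$. This is a sequence of meromorphic functions, and \eqref{exch} gives $\omega(x;u)=D_x(u,T)c$ for all $x$. The relation $\sum h_yD_y=1$ shows that $c$ is the only such sequence. Comparing \eqref{Dlaw} with the quasi-periodicity of $f(|x|+t_j-u)$, and using this uniqueness, we get
\begin{equation}\label{claw}
c_j(u+1)=c_j(u),\qquad c_j(u+\tau)=e(t_j)\,c_j(u).
\end{equation}
Conversely, let $c$ be meromorphic with \eqref{claw}, and suppose that all $D_x(u,T)c$ are entire. Then $(D_x(u,T)c)_j$ has the multipliers of $f(|x|+t_j-u)$, so it is a constant multiple of that function, and \eqref{exch} holds.

Since $t_j\notin\Lambda$, an entire function obeying \eqref{claw} is zero. So $c_j$ is determined by its principal parts. Encode the principal parts at $v$ by the functional
\[
\psi_v(g\,z^{-j})=\mathop{\mathrm{Res}}_{u=v}\,g(u)c_j(u),\qquad g\in\mathcal O_v .
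\]
Then $\psi_v(g\,z^{-j}D_x)=\mathrm{Res}_{u=v}\,g\cdot(D_x(u,T)c)_j$. Hence all $D_x(u,T)c$ are holomorphic at $v$ if and only if $\psi_v$ descends to $\cA_v$.

It remains to see that every family of functionals occurs. Any $\varphi_v\in\cA_v^*$ kills the multiples of $(w-v)^p$, so it involves only finitely many derivatives in $w$. Therefore \eqref{solc} defines meromorphic functions, and they obey \eqref{claw}. The singular part of $\Phi_t(w-u)$ is $1/(f'(0)(w-u))$, so these functions have $\psi_v=-\varphi_v/f'(0)$. \hfill$\square$

\paragraph{The common factor.} Return to the minors \eqref{D}. Let $g(u,z)$ be their monic greatest common divisor in $\mathbb M[z]$, of degree $s\le nr$. The coefficients of $z^0$ and $z^{nr}$ in $D_x$ are
\[
\Delta(x)f(|x|-u)\prod_ia_0(x_i)\qquad\text{and}\qquad\Delta(x)f(|x|+nr\gamma-u)\prod_ia_r(x_i).
\]
The $n$-element subsets of $n+1$ points of $X$ have pairwise incongruent sums. So, at any given $u$, each of these two coefficients is non-zero for a suitable $x$. The roots of $g$ are therefore locally bounded and locally bounded away from zero. It follows that $g$ has entire coefficients and that $g(u,0)$ never vanishes. By \eqref{Dlaw},
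\begin{equation}\label{glaw}
g(u+1,z)=g(u,z),\qquad g(u+\tau,z)=q^{-s}g(u,qz).
\end{equation}
Thus $g(u,0)$ is a non-zero entire function with multipliers $1$ and $q^{-s}$, which forces $s\gamma\in\Lambda$.

If $s\ge1$, then $\gamma$ has order at most $nr$, and for every $u$ the minors have a common non-zero root. This is case (b) of Theorem~2, whose proof is completed in Section~\ref{sec:roots}.

If $s=0$, Lemma~2 applies. Every solution of \eqref{wedge} satisfies \eqref{exch} and so has the form $D_x(u,T)c$. Conversely, such an expression is $g_1\wedge\dots\wedge g_n$ applied to a sequence, with $g_k=\cD_TP_k$. It therefore satisfies \eqref{wedge} away from the poles of $c$, and for all $u$ by continuity. This proves case (a).

\paragraph{The domain wall equation.} Now take the data \eqref{dict}, and let $X$ have at least $2L+1$ points. Each of $a$ and $d$ is non-zero at $L+1$ or more of them. For $P\in\Theta_L(u)$ and $h=P/d$ we have
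\begin{equation}\label{Dh}
\cD_zP=a\,d\,(h-zSh)\ \in\ \Theta_{2L}(u+|\mu|-L\gamma).
\end{equation}
A theta-function of order $2L$ that vanishes on $X$ is zero. So $\cD_zP=0$ on $X$ means that $h=zSh$ identically. The polar divisor of $h$ is then $\gamma$-invariant, and hence contained in the $m$ complete strings.

Let $m=0$. Then $h$ is entire with constant multipliers, so $h=C\,e(lx)$ with $l\in\Z$. The only norm in $E$ is thus $v=|\mu|$, and at this norm $P=Cd$ and $z=1$. We are in case (a).

We claim that $\cA_v=\C$. Otherwise this finite-dimensional local algebra maps onto $\C[\epsilon]/(\epsilon^2)$, with $u\mapsto v+\epsilon\dot u$, $z\mapsto1+\epsilon\dot z$ and $(\dot u,\dot z)\ne(0,0)$. Write the matrix of $\cD_z$ in a basis $\vartheta_k(x-u/L)$, with $\vartheta_k\in\Theta_L(0)$. Over $\C[\epsilon]/(\epsilon^2)$ all its $L\times L$ minors vanish, and some minor of size $L-1$ is invertible. Cramer's rule gives a kernel vector $d+\epsilon\dot Q$, where $\dot Q+\dot u\,d'/L\in\Theta_L(v)$. The function $h=\dot Q/d$ satisfies
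\[
h(x+1)=h(x),\qquad h(x+\tau)=h(x)+2\pi i\,\dot u .
\]
The coefficient of $\epsilon$ in the kernel equation is $ad\,(h-Sh-\dot z)$. This is a theta-function of order $2L$ vanishing on $X$, so $h-Sh=\dot z$. The polar divisor of $h$ is again $\gamma$-invariant, hence empty. Then $h'$ is constant and $h$ is periodic, so $h$ is constant and $\dot u=\dot z=0$. This contradiction proves the claim.

The solution space is therefore one-dimensional. By \eqref{solW} it is spanned by
\begin{equation}\label{ros}
Z_{\theta_j}(\lambda)=\frac{f(t_j)\,\big(D_\lambda(u,T)\,c\big)_j}{\Delta(\lambda)f(|\lambda|+t_j-u)},\qquad c_j=\Phi_{t_j}(|\mu|-u).
\end{equation}
At $\lambda=\mu$ only the coefficient of $z^0$ in $D_\lambda$ survives, and \eqref{ros} takes the value \eqref{norm}. For generic $\lambda$ and $\mu$ we may choose $X$ to contain both tuples, and we conclude that \eqref{ros} equals $\ZD$. By continuity this identity holds for all $\mu$, including those with $m\ge1$. It is the formula of \cite{Ros}.

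This proves the first assertion of Theorem~1(ii). Taking for $X$ a period parallelogram also proves (i) for $m=0$.

\paragraph{Sharpness.} Let $\gamma$ have infinite order. Choose $\mu$ and $Q\in\Theta_L(v')$ generically, so that $v'\not\equiv|\mu|$ and the zeroes of $aQ$ are simple and distinct from those of $d\,SQ$. For small $z\ne0$ the function $aQ-z\,d\,SQ$ has $2L$ distinct zeroes in $E$, none of which is a zero of $a$ or $d$. Take representatives of them as $X$. Both $d$ and $Q$ are Baxter functions on $X$, so by Theorem~2(a) the solution space has dimension at least two. This completes Theorem~1(ii).

\section{Roots of unity}
\label{sec:roots}

Let $\gamma$ have finite order $N$. After the change of periods described in Appendix~\ref{app:mod} we may assume that $N\gamma\in\Z$. Then $q$ is a primitive $N$-th root of unity. We write $\cD$ for $\cD_z$ at $z=1$, and $E'=\C/(\Z+N\tau\Z)$.

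\paragraph{Periodic solutions.} For a family \eqref{omega} with $\omega_{j+N}=\omega_j$ put $\hat\omega=\sum_{j=0}^{N-1}\omega_j$. The functions $f(|x|+t_j-u)$, $0\le j<N$, have common multipliers under $u\to u+1$ and $u\to u+N\tau$, and distinct multipliers under $u\to u+\tau$. They therefore form a basis of the $N$-dimensional space of entire functions with those common multipliers. So $\hat\omega(x;\cdot)$ is an arbitrary element of that space, and it determines all $\omega_j(x;\cdot)$. Explicitly,
\begin{equation}\label{dft}
\sum_{j=0}^{N-1}q^{bj}\omega_j(x;u)=(-1)^b\,e\big(b(u-t_0-|x|)+b^2\tau/2\big)\;\hat\omega(x;u+b\tau).
\end{equation}
The $b$-th discrete Fourier component of \eqref{wedge} says that $\cD_{q^b}P$ annihilates the left-hand side of \eqref{dft}. Now $e(bx)\,\cD_{q^b}P=\cD\big(e(bx)P\big)$ and $e(bx)\Theta_n(u)=\Theta_n(u+b\tau)$. So the $b$-th component at $u$ is the zeroth component at $u+b\tau$. For periodic families, \eqref{wedge} is thus equivalent to
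\begin{equation}\label{hat}
\cD P\wedge\hat\omega(u)=0\qquad\text{for all } u\in\C,\ P\in\Theta_n(u).
\end{equation}

\paragraph{Vector bundles.} We read \eqref{hat} on the curve $E'$. A holomorphic family of spaces $V(u)$ of functions of $x$, with $V(u+1)=V(u)$ and $V(u+N\tau)=e(Nx)V(u)$, defines a vector bundle on $E'$. Its sections obey
\begin{equation}\label{glue}
g(x;u+1)=g(x;u),\qquad g(x;u+N\tau)=e(Nx)\,g(x;u).
\end{equation}
Let $\cP$ be the bundle with fibre $\Theta_n(u)$. By Appendix~\ref{app:theta} it has degree $-N$ and is \emph{pure} in the sense defined there. Let $\cV$ be the bundle with fibre $\C^X$. For finite $X$ it is a sum of line bundles of degree zero, spanned by the indicator functions $\delta_x$. For infinite $X$, sections are understood componentwise. Let $\cL$ be the line bundle of degree $N$ whose sections have the multipliers of $f(t_0-u)$.

Since $q^N=1$, the operator $\cD$ is a bundle map $\cP\to\cV$. Periodic solutions are the sections $\hat\omega$ of $\ext^n\cV\otimes\cL$ that satisfy \eqref{hat}.

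\paragraph{End of the proof of Theorem 2.} In case (b) the common factor $g$ has positive degree. By \eqref{glaw} its coefficients are entire and have periods $1$ and $N\tau$, so they are constant. Hence $g$ has a root $z_0\ne0$ independent of $u$. Replacing $a_k$ by $z_0^ka_k$ and $W_j$ by $z_0^jW_j$, we may assume $z_0=1$.

The kernel of $\cD$, as a map of sheaves, is a subbundle $\cQ\subset\cP$ of some rank $k\ge1$. If $X$ is infinite, it is already the kernel on a suitable finite subset. Since $\cP$ is pure of negative degree, $\deg\cQ<0$. So the line bundle
\begin{equation}\label{M}
\cM=\det(\cP/\cQ)\otimes\cL
\end{equation}
has degree $-\deg\cQ>0$. There is a map $\ext^k\cV\otimes\cM\to\ext^n\cV\otimes\cL$ given by
\begin{equation}\label{map}
\eta\otimes(P_{k+1}\wedge\dots\wedge P_n)\ \longmapsto\ \eta\wedge\cD P_{k+1}\wedge\dots\wedge\cD P_n ,
\end{equation}
and everything in its image satisfies \eqref{hat}.

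Choose a tuple $x'$ of $n-k$ points of $X$ on which $\cD$ has generic rank $n-k$, and a tuple $s$ of $k$ further points. The form $\delta_{s_1}\wedge\dots\wedge\delta_{s_k}$ spans a line bundle of degree zero, whose product with $\cM$ has a non-zero section. The image of this section is a solution. It is non-zero at $(s,x')$ and vanishes on tuples that do not contain $s$. If $X$ is infinite, infinitely many disjoint choices of $s$ give independent solutions. \hfill$\square$

\paragraph{Complete strings.} From now on we take the data \eqref{dict} with $m\ge1$, and $X$ has at least $2L+1$ points. Choose one point $\nu_i$ in each of the $m$ strings, and put
\[
F(y)=\vartheta_1(\pi y|N\tau),\qquad u_1=|\mu|-N(\nu_1+\dots+\nu_m).
\]
By \eqref{Dh}, $\cD P=0$ means that $P/d$ has period $1/N$. Its poles then lie in the strings. So the kernel of $\cD$ on $\Theta_L(u)$ consists of the functions
\begin{equation}\label{ker}
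d(x)\,\frac{R(Nx)}{\prod_{i=1}^mF(Nx-N\nu_i)},
\end{equation}
where $R$ is a theta-function of order $m$ and norm $u-u_1$ for the modulus $N\tau$. This kernel has dimension $m$ for every $u$. By Appendix~\ref{app:theta}, applied with $(N\tau,1)$ in place of $(\tau,N)$, we have $\deg\cQ=-1$. Hence $\deg\cM=1$.

For $z=q^b$, the kernel of $\cD_z$ at $u$ is $e(-bx)$ times the kernel of $\cD$ at $u+b\tau$, so it also has dimension $m$. For $z^N\ne1$ the kernel is zero, because $S^N$ fixes $P/d$.

\paragraph{Lemma 3.} {\itshape $D_x(u,z)$ is divisible by $(1-z^N)^m$, and every solution on $X$ satisfies $\omega_{j+N}=\omega_j$. Equivalently, $Z_{\theta+N\gamma}=Z_\theta$.}

\medskip\noindent\emph{Proof.} Fix $u$. The kernels of the maps $\cD_\zeta$ with $\zeta^N=1$ are independent, since after division by $d$ they lie in different eigenspaces of $S$. Extend the union of their bases to a basis $P_1,\dots,P_L$ of $\Theta_L(u)$. If $\cD_\zeta P_k=0$, then $\cD_zP_k=(1-z/\zeta)\,aP_k$. Put $g_k=aP_k$ for these $mN$ basis vectors and $g_k=\cD_zP_k$ for the others. Then
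\[
D_x(u,z)=(1-z^N)^mD'_x(u,z),
\]
where the $D'_x$ equal $\det(g_k(x_i))$ up to a common non-zero factor. The quotients $D'_x$ have entire coefficients and obey \eqref{Dlaw}.

We claim that the $D'_x$ have no common zero with $z\ne0$. This is clear when $z^N\ne1$. When $z^N=1$, a linear relation among the $g_k$ on $X$ has the form $\cD_zP=aQ$. Here $Q\in\ker\cD_z$, and $P$ is a combination of the basis vectors outside $\ker\cD_z$. Both sides lie in the space \eqref{Dh}, so the relation holds identically. It reads
\[
(1-zS)(P/d)=Q/d,\qquad\text{where}\quad zS(Q/d)=Q/d .
\]
Applying $\sum_{k=0}^{N-1}(zS)^k$ gives $0=NQ/d$. So $Q=0$, and then $P=0$. This proves the claim. In particular the $D'_x$ generate the unit ideal of $\mathbb M[z,z^{-1}]$.

Let $\omega$ be a solution and $\omega'=(1-T^N)\omega$. Each factor $1-T/\zeta$ divides $1-T^N$, so $g_k\wedge\omega'=0$ for all $k$, with $z$ replaced by $T$. By Lemma~1, $\omega'$ satisfies the exchange relation for $D'$. Also $\omega'_j(x;u)\in\C f(|x|+t_j-u)$, because $N\gamma\in\Z$. Lemma~2 applied to $D'$ gives $\omega'=0$. \hfill$\square$

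\medskip
The sequence $c$ in \eqref{ros} has period $N$. Lemma~3 therefore also shows that $\ZD=0$.

\paragraph{Counting the solutions.} We treat two cases together. In the first, $X$ has $K<\infty$ points and $\cV$ is as above, of rank $K$ and degree $0$. In the second we count theta solutions, and $\cV$ denotes the bundle with fibre $\Theta_{2L}(u+|\mu|-L\gamma)$, of rank $2L$ and degree $-N$. In both cases $\cV$ is pure of slope at least $-N/2L$, and $\cD$ maps $\cP$ to $\cV$.

In the second case the solutions are again the sections of $\ext^L\cV\otimes\cL$ that satisfy \eqref{hat}. Indeed, a theta solution is periodic by Lemma~3. Adding orders and norms in \eqref{omega} shows that $\omega_j$ lies in the fibre of $\cV$ in each variable. Conversely, if $\hat\omega$ has this property for all $u$, then so does each $\omega_j$, by \eqref{dft}. Being alternating and quasi-periodic, $\omega_j$ is divisible by $\Delta$. The quotient $W_j$ defined by \eqref{omega} is independent of $u$, so it is entire. It has order $L$ and norm $|\mu|+t_j-L\gamma=|\mu|+\theta_j+\gamma$, as required.

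The map $\cD$ has constant rank, so its image $\cU\cong\cP/\cQ$ is a subbundle of $\cV$. It has rank $L-m$ and degree $1-N$. An $L$-form is annihilated by the wedge product with every vector of a subspace exactly when it is divisible by the volume form of that subspace. Hence the solution space is
\begin{equation}\label{H0}
H^0\big(E',\ \ext^m(\cV/\cU)\otimes\cM\big).
\end{equation}
The bundle in \eqref{H0} is a quotient of $\ext^m\cV\otimes\cM$. The latter is pure of slope at least $1-mN/2L$, which is positive since $mN\le L$. So $H^1$ vanishes, and by Riemann--Roch the dimension of \eqref{H0} is the degree of the bundle. If $\cV/\cU$ has rank $\rho$, this degree is
\[
\binom{\rho}{m}+\binom{\rho-1}{m-1}\deg(\cV/\cU).
\]
In the first case $\rho=K-L+m$ and $\deg(\cV/\cU)=N-1$, which gives \eqref{dimX}. In the second case $\rho=L+m$ and $\deg(\cV/\cU)=-1$, which gives $\binom{L+m-1}{m}$. This completes Theorem~1(i).

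\paragraph{The general solution.} Fix auxiliary points $y=(y_1,\dots,y_m)$ with $d(y_i)\ne0$ and $F(Ny_i-Ny_j)\ne0$ for $i\neq j$. For $x'=(x_{m+1},\dots,x_L)$ define
\begin{equation}\label{Omega}
\Omega(x';u)=\frac{\cD^{(m+1)}\cdots\cD^{(L)}\big[\Delta(y,x')\,f(|y|+|x'|-u)\big]}{F(N|y|+u_1-u)} .
\end{equation}
Take a local frame $Q_1,\dots,Q_m,P_{m+1},\dots,P_L$ of $\cP$ with the $Q_k$ in $\cQ$. By \eqref{frob} the numerator is a block triangular determinant. Up to a nowhere vanishing function of $u$ it equals
\[
\det(Q_k(y_i))\cdot(\cD P_{m+1}\wedge\dots\wedge\cD P_L)(x').
\]
By \eqref{ker} and \eqref{frob}, the first factor equals the denominator of \eqref{Omega}, again up to such a function. So $\Omega$ is entire in $u$ and spans $\det\cU$ for every $u\in\C$.

The sections of $\ext^m\cV\otimes\cM$ are therefore the products $\eta(s;u)\,\Omega(x';u)$, with $\eta$ alternating in $s$ and entire in $u$, that have the multipliers of $f(|s|+|x'|+t_0-u)$ under $1$ and $N\tau$. By \eqref{Omega} this means
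\begin{equation}\label{eta}
\eta(s;u)=G(s)\,F(N|s|+Nt_0+u_1-u).
\end{equation}
Applying the map \eqref{map} and absorbing a constant in $G$, we obtain the solutions given by $Z_{\theta+N\gamma}=Z_\theta$ and
\begin{multline}\label{general}
\sum_{j=0}^{N-1}\frac{f(|\lambda|+t_j-u)}{f(t_j)}\,Z_{\theta_j}(\lambda)
=\frac1{\Delta(\lambda)}\sum_{\sigma\in\mathcal S_L}\mathrm{sgn}(\sigma)\,G(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(m)})\\
\times F\Big(N\sum_{i=1}^m\lambda_{\sigma(i)}+Nt_0+u_1-u\Big)\,\Omega(\lambda_{\sigma(m+1)},\dots,\lambda_{\sigma(L)};u).
\end{multline}
The individual $Z_{\theta_j}$ are read off by \eqref{dft}. For solutions on $X$, the function $G$ on $X^m$ is arbitrary, and only its alternating part contributes. For theta solutions, \eqref{eta} must lie in the fibre of $\cV$ in each $s_i$, so $G$ is a theta-function of order $2L-N$ in each variable.

Formula \eqref{general} gives all of \eqref{H0} if the kernel of $\ext^m\cV\otimes\cM\to\ext^m(\cV/\cU)\otimes\cM$ has vanishing $H^1$. This kernel is a quotient of $\cP\otimes\ext^{m-1}\cV\otimes\cM$, which is pure of slope at least $1-(m+1)N/2L$. If $L>N$, then $(m+1)N\le L+N<2L$, so the slope is positive and $H^1$ vanishes.

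If $L=N$, then $m=1$ and the kernel is $\cU\otimes\cM$. In this case $\cP$ is the sum of the line bundles $\ker\cD_{q^b}$, and $\cU$ is isomorphic to the sum of those with $1\le b<N$. By \eqref{ker} and \eqref{eta},
\[
\ker\cD_{q^b}\cong\mathcal O(-[u_1-b\tau]),\qquad\cM\cong\mathcal O([u_1+Nt_0]).
\]
If $N\theta_0\notin\Lambda$, their product is a non-trivial line bundle of degree zero, and again $H^1$ vanishes.

Finally, let $X$ be infinite and let $Z$ be a solution. Then \eqref{general} is a system of linear equations for the values of $G$, each involving finitely many unknowns. Every finite subsystem is consistent by the case of finite $X$, so the whole system is consistent. This completes the proof of Theorem~1.

\section{Concluding remarks}
\label{sec:con}

Equation \eqref{FZ} determines the domain wall partition function, up to a $\gamma$-periodic function of $\theta$, exactly when that partition function is not identically zero. In that case the theta-function property used in \cite{Gal} follows from the equation. At all other parameters the solution space is \eqref{H0}, and its dimension depends on the inhomogeneities only through $m$, whatever further coincidences occur among them.

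Two points are not settled here. When $L=N$ and $N\theta_0\in\Lambda$, our dimension formulas hold, but we do not claim that \eqref{general} gives every solution. For a general operator in case (b) of Theorem~2 we have constructed solutions but not classified them. A classification would have to allow for Jordan blocks of $T^N$, which Lemma~3 excludes for the domain wall equation.

\appendix

\section{Theta-function properties}
\label{app:theta}

\paragraph{Higher order theta-functions.} The following facts are classical, see for instance \cite[Section~2]{Ros}. The space $\Theta_n(u)$ has dimension $n$, and its elements are the products $C\prod_{j=1}^nf(x-y_j)$ with $\sum y_j=u$. It consists of the functions $\vartheta(x-u/n)$ with $\vartheta\in\Theta_n(0)$. Also $\Theta_n(u+1)=\Theta_n(u)$ and $\Theta_n(u+\tau)=e(x)\Theta_n(u)$. For any basis $P_1,\dots,P_n$ of $\Theta_n(u)$, Frobenius' formula reads
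\begin{equation}\label{frob}
\det\big(P_k(x_i)\big)=\kappa\,\Delta(x)\,f(|x|-u),\qquad\kappa\ne0 .
\end{equation}
A non-zero entire function with $h(x+1)=h(x)$ and $h(x+\tau)=e(t)h(x)$ exists only for $t\in\Lambda$, and then $h=C\,e(lx)$ with $l\in\Z$. This follows by comparing Fourier coefficients.

\paragraph{Pure bundles.} Call a vector bundle on an elliptic curve \emph{pure} if its pull-back to some finite unramified cover is a direct sum of line bundles of equal degree. The slope of a bundle is its degree divided by its rank. Tensor products and exterior powers of pure bundles are pure, and the slopes add. We use two properties.

First, if $\mathcal F$ is pure of positive slope, every quotient of $\mathcal F$ has $H^1=0$. Indeed, for the cover $\pi$ we have $H^1(\pi^*\mathcal F)=0$, and $\mathcal F$ is a direct summand of $\pi_*\pi^*\mathcal F$. So $H^1(\mathcal F)=0$, and $H^1$ is right exact on a curve.

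Second, if $\mathcal F$ is pure of negative slope, every subbundle of rank $k\ge1$ has negative degree. Indeed, on the cover its determinant maps non-trivially to one of the summands of $\ext^k\pi^*\mathcal F$, and these have negative degree.

\paragraph{Bundles of theta-functions.} The bundle on $E'$ with fibre $\Theta_k(u+\mathrm{const})$ and gluing \eqref{glue} is pure of degree $-N$. We may take the constant to be zero. On the cover $\C/(k\Z+kN\tau\Z)$, which has degree $k^2$, the bundle is the sum of the line bundles spanned by $\vartheta(x-u/k)$, with $\vartheta$ running through a basis of $\Theta_k(0)$. A section $h(u)\vartheta(x-u/k)$ must satisfy
\[
h(u+k)=\pm h(u),\qquad h(u+kN\tau)=C\,e(Nu)\,h(u).
\]
By the argument principle each of these line bundles has degree $-kN$. The total degree on the cover is $-k^2N$, as claimed.

\section{Change of periods}
\label{app:mod}

If $N\gamma\in\Lambda$, choose an oriented basis $\varpi_1,\varpi_2$ of $\Lambda$ with $N\gamma\in\Z\varpi_1$. The modular transformation of $\vartheta_1$ gives
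\[
\tilde f(x):=\vartheta_1(\pi x/\varpi_1\,|\,\varpi_2/\varpi_1)=C\exp(\beta x^2)f(x)
\]
for some constants $C\ne0$ and $\beta$. After all variables are divided by $\varpi_1$, the equations written with $\tilde f$ have $N\gamma\in\Z$. It remains to compare them with the original ones.

In \eqref{E} take $P(y)=\prod_lf(y-y_l)$ and replace $f$ by $\tilde f$. Up to a common factor, the term with indices $(i,k)$ is multiplied by
\[
\exp\beta\big[\,n(x_i+k\gamma)^2-nx_i^2+2|\hat x_i|\,t_{j-k}+t_{j-k}^2\,\big].
\]
This is cancelled by passing to
\[
\tilde a_k(x)=a_k(x)\exp\big(\beta n[x^2-(x+k\gamma)^2]\big),\qquad\tilde W_j(x)=W_j(x)\exp\big(-\beta[2|x|t_j+t_j^2]\big).
\]
If $\prod_jf(x-y_j)$ solves \eqref{baxter} with norm $u$ and parameter $z$, then $\prod_j\tilde f(x-y_j)$ solves the new Baxter equation with parameter $z\exp(2\beta\gamma u)$, and conversely. So the solution spaces correspond, and case (b) of Theorem~2 is preserved.

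For \eqref{FZ}, with $f$ replaced by $\tilde f$ also in $a$ and $d$, the same computation gives the correspondence
\begin{equation}\label{gauge}
\tilde Z_\theta(\lambda)=Z_\theta(\lambda)\,\exp\beta\Big[L\sum_i\lambda_i^2-2|\lambda|\,(|\mu|+\theta+\gamma)+2\theta|\mu|\Big].
\end{equation}
It preserves theta solutions. It maps $\ZD$ to a non-zero constant multiple of the new partition function, by Theorem~1(ii), the normalisation \eqref{norm} and continuity in $\mu$. For $N\gamma\notin\Z$, formula \eqref{general} is to be read through \eqref{gauge}.

\section{Symmetry of the solutions}
\label{app:sym}

Here $Z$ is a function of ordered tuples which satisfies \eqref{FZ}.

\paragraph{Continuous solutions.} Suppose that $Z$ is continuous on $\C^L$, or meromorphic. Multiply \eqref{FZ} by $f(\lambda_i-\lambda_0)$ and let $\lambda_0\to\lambda_i$, with the other variables generic. Only $\mathsf N_0$ and $\mathsf N_i$ contribute. The result says that $Z_\theta$ is unchanged when its $i$-th argument is moved to the first place. These cycles generate $\mathcal S_L$, so $Z$ is symmetric. Compare \cite{Gal,Lam}.

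\paragraph{Arbitrary solutions.} Let $m=0$, and let $X$ have at least $3L+1$ points, none of them a zero of $a$. We show that every solution on $X$ is symmetric.

For $Y\subset X$ with at most $L$ points, consider \eqref{FZ} in $n=L-\#Y$ variables on $X\setminus Y$, written in terms of $W$, with $a$ replaced by
\[
a_Y(x)=a(x)\prod_{y\in Y}\frac{f(y-x+\gamma)}{f(y-x)} .
\]
We prove by induction on $n$ that its solutions are symmetric, and that they vanish if $Y\ne\emptyset$.

Let $V_p$ be $W$ minus $W$ with the arguments in places $p$ and $p+1$ exchanged. Subtract from the equation its image under $\lambda_p\leftrightarrow\lambda_{p+1}$. The terms $i=p,p+1$ cancel. The terms $i>p+1$ involve $V_{p+1}$, and the remaining terms involve $V_p$. So if $p=n-1$ or $V_{p+1}=0$, then $V_p$, as a function of its first $p-1$ arguments, solves the equation for the set $Y\cup\{\lambda_p,\dots,\lambda_n\}$. By the induction hypothesis $V_p=0$. Descending in $p$ shows that $W$ is symmetric.

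If $W\ne0$, Theorem~2 gives a non-zero theta-function $Q'$ of order $n$ and $z\neq 0$ with $a_YQ'=z\,d\,SQ'$ on $X\setminus Y$. For $n=0$ this follows directly from the equation, with $Q'=1$. Then $Q=Q'\prod_{y\in Y}f(x-y-\gamma)$ satisfies $aQ=z\,d\,SQ$ on at least $2L+1$ points. By Section~\ref{sec:iso}, $Q$ has the same zeroes as $d$. Hence $a(y)=0$ for every $y\in Y$, which is possible only if $Y$ is empty.

\end{document}
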